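\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Weyl group action on rational parabolic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

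\begin{abstract}
Knop and Zhgoon conjectured that the restricted Weyl group of a reductive group over a field $k$ acts on the set of those orbits of a minimal parabolic subgroup in a $k$-spherical variety that contain a rational point. We prove the conjecture for every field of characteristic zero, and for arbitrary varieties in place of spherical ones. We extend the action to admissible orbits of all parabolic subgroups and we determine its orbits. In the spherical case we also lift it to orbits of rational points endowed with a generic parameter. The proof uses a geometric analogue of the generically invertible intertwining operators with which Matringe, Offen and Yang construct invariant linear forms from local intertwining periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and $G$ a connected reductive group over $k$, with minimal parabolic $k$-subgroup $P_0$ and restricted Weyl group $W$. A normal irreducible $G$-variety $X$ with dense rational points is called \emph{$k$-spherical} if $P_0$ has an open orbit in $X$. Knop and Zhgoon \cite{KZ} proved that the set $\fB(X)$ of $P_0$-orbits that contain a $k$-point is then finite. Over a local field, these are the orbits that appear when the geometric lemma is applied to a principal series. For a general $G$-variety one takes for $\fB(X)$ the set of irreducible $P_0$-stable closed subvarieties of maximal complexity with dense rational points.

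By an analysis in relative rank one, Knop and Zhgoon attach to each simple restricted root $\alpha$ an involution $\sigma_\alpha$ of $\fB(X)$. We describe it in Section \ref{sec::involutions}. They conjecture in \cite[Section 1]{KZ} that the following problem has a positive solution.

\begin{prob}\label{prob}
Prove that the involutions $\sigma_\alpha$ satisfy the braid relations, so that $s_\alpha\mapsto\sigma_\alpha$ extends to an action of $W$ on $\fB(X)$.
\end{prob}

For algebraically closed $k$ this is a theorem of Knop \cite{Kn}, proved with Hecke algebras over finite fields. For a symmetric space the action is induced by twisted conjugation (see \cite{RS}). Knop and Zhgoon solve Problem \ref{prob} for $\mathbb{R}$-spherical varieties, again with a Hecke algebra. Over an arbitrary field of characteristic zero they solve it on a subset of $\fB(X)$, whose members have maximal rank. To our knowledge the problem has remained open for orbits of smaller rank, already over $p$-adic fields and number fields.

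In Theorem \ref{thm::braid} we solve Problem \ref{prob} for every field of characteristic zero and every $G$-variety. The action is constructed in Theorem \ref{thm::groupoid}, in greater generality: the Weyl groupoid of $G$ acts on the admissible orbits of all standard parabolic subgroups. For symmetric spaces this recovers the edges of the graph of involutions used in \cite{LR} and \cite{MOY}. In Theorem \ref{thm::orbits} we classify the orbits of $W$ on $\fB(X)$.

Knop and Zhgoon also ask whether the action can be lifted to orbits of rational points. Cupit-Foutou and Timashev \cite{CT} had found that the natural operators on real Borel orbits need not generate an action of $W$. In Theorem \ref{thm::rational} we show that, for a $k$-spherical variety, a lift exists once each rational orbit is endowed with a generic parameter.

The conjecture of \cite{KZ} is formulated over infinite perfect fields. Our method uses characteristic zero throughout, and we prove nothing in positive characteristic.

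The use of a generic parameter in the proof follows the work of Matringe, Offen and Yang \cite{MOY} on local intertwining periods. To produce an invariant linear form from a parabolic orbit in a symmetric space, they introduce the space of all unramified twists $\lambda$ that are trivial on the stabilizer. They decompose the period at a maximal vertex into a closed step and an open step. They reach the other orbits through intertwining operators, which are invertible for generic $\lambda$.

We work in the classical limit, where we need neither an involution nor a local field. The representation induced from $P=M\ltimes U$ with parameter $\lambda$ is replaced by $G\times^P(\lambda+\fu)$. For regular $\lambda$ this is the adjoint orbit of $\lambda$, which does not depend on $P$, and this fact replaces generic invertibility. On an orbit of small rank all the available parameters may be singular. This is where two steps are needed, which resemble theirs in the opposite order. The closed step passes to the fixed points of a split torus $S$ of the stabilizer. The open step takes place in the centralizer of $S$, for which the generic parameter is always regular. The outcome is a variety $Z_Y$ that determines $Y\in\fB(X)$ and whose defining conditions do not involve the choice of positive roots. The normalizer of $M$ permutes these varieties, and the braid relations follow.

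Each of the two steps has an antecedent. The use of the cotangent bundle for orbits of maximal rank is due to Knop \cite{Kn}, and to Knop and Zhgoon over non-closed fields. Fixed points of tori of the stabilizer were used by Ressayre \cite{Re} to classify the orbits of Knop's action over $\mathbb{C}$, and Theorem \ref{thm::orbits} extends his classification. The link between Knop's action and intertwining operators was established for split $p$-adic groups by Sakellaridis \cite{Sa}.

Section \ref{sec::notation} fixes notation and states the results of \cite{KZ} that we use. In Section \ref{sec::periods} we construct the varieties $Z_Y$. Section \ref{sec::involutions} concerns relative rank one, and the theorems are proved in Section \ref{sec::main}.

\section{Notation and preliminaries}\label{sec::notation}

\subsection{Varieties and complexity}

A variety is a reduced separated $k$-scheme of finite type. We identify it with its set of points over an algebraic closure $\bar k$, and irreducible means irreducible over $\bar k$. A subvariety is \emph{$k$-dense} if its $k$-points are dense in it, in which case it is defined over $k$. Connected linear $k$-groups are $k$-dense. A property holds for \emph{general} points if it holds on a dense open subset. Gothic letters denote Lie algebras, and a subscript $x$ denotes the stabilizer of a point $x$.

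If a connected group $H$ acts on an irreducible variety $Y$, we set
\[
c(Y/H)=\dim Y-\max_{y\in Y}\dim Hy .
\]
By Rosenlicht's theorem, this is the dimension of the geometric quotient of a suitable dense open subset of $Y$.

We use the following facts freely (see \cite{Bo}). Levi decompositions exist over $k$, and Levi factors are rationally conjugate. The maximal split tori of a connected linear group are rationally conjugate, and a surjective homomorphism maps a maximal split torus onto a maximal split torus. If a unipotent group $N$ acts transitively on a variety $E$, then $N(k)$ acts transitively on $E(k)$.

\subsection{Parabolic subgroups and Weyl groups}

Fix a maximal split torus $A_0$ of $P_0$, with centralizer $M_0$. By $P=M\ltimes U$ we mean a parabolic $k$-subgroup containing $P_0$, with $M\supseteq M_0$. Let $A_M$ be the maximal split torus in the center of $M$, with Lie algebra $\fa_M$. For two such subgroups $P$ and $P'=M'\ltimes U'$ put
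\[
W(M,M')=\{n\in G(k)\mid nMn^{-1}=M'\}/M(k).
\]
These sets form the Weyl groupoid, and $W=W(M_0,M_0)$.

Fix the trace form of a faithful rational representation of $G$. It is a non-degenerate invariant form on $\fg$, positive definite on the cocharacters of $A_0$, and $\perp$ refers to it. Let $T_M$ be the maximal split torus quotient of $P$. The isogeny $A_M\to T_M$ identifies the Lie algebra of $T_M$ with $\fa_M$. The differential of $P\to T_M$ is then the orthogonal projection $\fp\to\fa_M$.

Let $X$ be a $G$-variety with $X(k)\ne\emptyset$. Denote by $c(X)$ the maximum of $c(Y/P_0)$ over all $k$-dense irreducible $P_0$-stable closed subvarieties $Y$ of $X$. Denote by $\fB(X)$ the set of those $Y$ that attain the maximum. If $X$ is normal, irreducible and $k$-dense, then $c(X)=c(X/P_0)$ by \cite[Section 4]{KZ}, so that $\fB(X)$ is the set considered there. If $X$ is $k$-spherical then $c(X)=0$, and $\fB(X)$ consists of the closures of the $P_0$-orbits that have a $k$-point.

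\subsection{Anisotropic groups}

A linear $k$-group is \emph{isotropic} if it contains a copy of $\mathbb{G}_a$ or $\mathbb{G}_m$, and \emph{anisotropic} otherwise. By a theorem of Kempf \cite[Section 4]{Ke}, the orbit of a rational vector in a representation of an anisotropic group is closed.

\begin{lem}\label{lem::affine}
Let $H=R\ltimes N$ be a connected $k$-group, with $R$ reductive and $N$ unipotent. Let $H$ act by affine transformations, with a dense orbit, on an affine space $E$ over $k$. If the split tori of $R$ act trivially, then $N$ acts transitively on $E$.
\end{lem}

\begin{proof}
By complete reducibility $R$ fixes a point $e\in E(k)$. Suppose first that $N$ acts trivially. With $e$ as origin, $E$ is a representation of the image of $R$, which is anisotropic. The dense orbit contains a $k$-point and is therefore closed. Hence it contains $e$, and $E=\{e\}$.

In general we argue by induction on $\dim E$. Let $V\neq0$ be the space of translations of $E$, and let $V_1=\fn V\subsetneq V$. The group $N$ acts on $E/V_1$ through a subspace $V_2$ of translations. By the first case the quotient of $E/V_1$ by $V_2$ is a point, so $N$ is transitive on $E/V_1$. The stabilizer of $e+V_1$ has the form $R\ltimes N'$ and has a dense orbit on $e+V_1$. By induction $N'$ is transitive on $e+V_1$.
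\end{proof}

The proofs depend on \cite{KZ} only through the next statement, which combines Proposition 3.9 and Corollary 3.4 of that paper.

\begin{prop}\label{prop::KZ}
Let $G_1$ be a connected semisimple group of $k$-rank one, with minimal parabolic $k$-subgroup $P_1$. Let $X_1$ be a smooth irreducible $G_1$-variety.\\
\textup{(1)}\quad Let $Y_1\subsetneq X_1$ be a $k$-dense irreducible $P_1$-stable closed subvariety such that $G_1Y_1$ is dense in $X_1$. Then either $c(Y_1/P_1)<c(X_1/P_1)$, or $c(Y_1/P_1)=c(X_1/P_1)=c(X_1/G_1)$.\\
\textup{(2)}\quad If $P_1$ has an open orbit in $X_1$, then the stabilizer in $P_1$ of any $k$-point outside that orbit is isotropic.
\end{prop}

\section{Intertwining periods in the classical limit}\label{sec::periods}

Throughout this section we fix $P=M\ltimes U$. For a subtorus $S$ of $A_M$ we write $X^S$ for its fixed locus, $L$ for its centralizer in $G$, and
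\[
P_L=P\cap L=M\ltimes U_L .
\]

\subsection{The closed step}

\begin{lem}\label{lem::closed}
Let $S$ be a subtorus of $A_M$.\\
\textup{(1)}\quad Two points of $X^S$ in the same $P$-orbit lie in the same $P_L$-orbit. Two points of $X^S(k)$ in the same $P(k)$-orbit lie in the same $P_L(k)$-orbit.\\
\textup{(2)}\quad Every $k$-point of $PX^S$ lies in $U(k)X^S(k)$.\\
\textup{(3)}\quad Let $C\subseteq X^S$ be closed, irreducible and $P_L$-stable, and let $Y=\overline{PC}$. Then $C$ contains every irreducible subset $C'$ of $Y\cap X^S$ such that $PC'$ is dense in $Y$. Moreover $c(C/P_L)=c(Y/P)$, and $C$ is $k$-dense if and only if $Y$ is.
\end{lem}

\begin{proof}
The group $SU$ is normal in $P$, and $P$ acts trivially on $SU/U$.

Suppose that $x$ and $px$ lie in $X^S$, with $p\in P$. Then $S$ and $p^{-1}Sp$ are maximal tori of $(SU)_x=S\ltimes U_x$. Hence $p^{-1}Sp=uSu^{-1}$ for some $u\in U_x$, which can be taken rational if $x$ and $p$ are. The element $pu$ normalizes $S$, so it centralizes $S$, and $pux=px$. This proves (1).

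If $y\in PX^S$ is rational, then the $k$-group $(SU)_y$ maps onto $S$. It therefore contains a split maximal torus of $SU$. This torus is conjugate to $S$ under $U(k)$, and (2) follows.

For (3), choose a $P$-stable dense open subset $\Omega$ of $Y$ that is contained in $PC$ and admits a geometric quotient by $P$. By (1) we have $\Omega\cap X^S\subseteq C$. The set $C'\cap\Omega$ is non-empty, hence dense in $C'$, so $C'\subseteq C$. Again by (1), the fibers of the surjection $C\cap \Omega\to\Omega/P$ are the $P_L$-orbits. This gives the equality of complexities.

If $C$ is $k$-dense then so is $Y$. Conversely, let $Y$ be $k$-dense. By (2) the set $P\,C(k)$ is dense in $Y$. The closure of $C(k)$ is $P_L$-stable, and one of its irreducible components $C''$ satisfies $\overline{PC''}=Y$. The first assertion, applied to $C''$, gives $C\subseteq C''$.
\end{proof}

\subsection{Admissible orbits}

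For $x\in X$ let $S_x$ be the subtorus of $A_M$ whose Lie algebra $\fs_x$ is the image of $\fp_x$ in $\fa_M$. It depends only on the orbit $Px$.

Let $Y$ be an irreducible $P$-stable closed subvariety of $X$. Consider the dense open subset of $Y$ on which the orbits of $G$, of $P$ and of $\ker(P\to T_M)$ have maximal dimension. It is $P$-stable, and on it the spaces $\fg_x$, $\fp_x$ and $\fs_x$ form vector bundles. The morphism $x\mapsto \fs_x$ to a Grassmannian takes only $\mathbb{Q}$-rational values, so it is constant. Hence $S_x$ is constant on this open set, and we denote its value by $S_Y$.

\begin{defn}
We call $Y$ admissible if $P(Y\cap X^{S_Y})$ is dense in $Y$. We denote by $\fB_P(X)$ the set of $k$-dense admissible $Y$ with $c(Y/P)=c(X)$.
\end{defn}

Every $k$-dense $Y$ satisfies
\begin{equation}\label{eq::bound}
c(Y/P)\leqslant c(Y/P_0)\leqslant c(X).
\end{equation}
If $P=P_0$, then every $k$-dense $Y$ is admissible. Indeed, let $y\in Y(k)$. A maximal split torus of $P_y$ maps onto the identity component of the image of $P_y$ in $T_M$. It is conjugate under $U(k)$ to a subtorus of $A_0$, which must be $S_y$. Thus $\fB_{P_0}(X)=\fB(X)$.

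Let $Y$ be $k$-dense and admissible, and put $S=S_Y$. By Lemma \ref{lem::closed} there is a unique closed irreducible $P_L$-stable subvariety $C_Y$ of $X^S$ with $Y=\overline{PC_Y}$, and it is $k$-dense. Let $Y^\circ$ be the intersection of the open set considered above with the interior of $PC_Y$ in $Y$. Put
\[
C_Y^\circ=C_Y\cap Y^\circ=X^S\cap Y^\circ .
\]

\subsection{The open step}

For a subtorus $S$ of $A_M$ let $V_S$ be the orthogonal complement of $\fs$ in $\fa_M$. This is the space of parameters. Let $V_S^{\reg}$ be the set of $\lambda\in V_S$ on which no root of $A_M$ in $\fl$ vanishes. Such a root is zero on $\fs$ and non-zero on $\fa_M=\fs\oplus V_S$. Therefore $V_S^{\reg}$ is dense in $V_S$, even when every element of $V_S$ is singular for $G$.

For $\lambda\in V_S^{\reg}$ the operator $\operatorname{ad}\lambda$ is invertible on $\fu_L$. It follows, by induction along the central series of $U_L$, that the map
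\begin{equation}\label{eq::invert}
U_L\times V_S^{\reg}\longrightarrow V_S^{\reg}+\fu_L,\qquad (u,\lambda)\mapsto \Ad(u)\lambda
\end{equation}
is an isomorphism of $k$-varieties.

Let $Y$ be $k$-dense and admissible, and put $S=S_Y$. We define
\[
Z_Y=\{(x,\lambda)\in C_Y^\circ\times V_S^{\reg}\mid \lambda\perp\fg_x\}.
\]
We write $\pr$ for the projection to $X$, and $Z_{Y,\lambda}\subseteq X$ for the fiber over $\lambda$. If $x\in X^S$, then $\fg_x$ is $S$-stable and its space of $S$-invariants is $\fl_x$. Hence the condition $\lambda\perp\fg_x$ is equivalent to $\lambda\perp\fl_x$.

\begin{prop}\label{prop::Z}
The set $Z_Y$ is an irreducible, $k$-dense and $M$-stable variety. For any $x\in C_Y^\circ$ we have
\begin{equation}\label{eq::dim}
\dim Z_Y=c(Y/P)+\dim V_S+\dim Lx-\dim U_L .
\end{equation}
For $\lambda\in V_S^{\reg}$ the fiber $Z_{Y,\lambda}$ is irreducible, and $U_LZ_{Y,\lambda}=C_Y^\circ$. If $\lambda$ is rational, then every $P(k)$-orbit in $Y^\circ(k)$ meets $Z_{Y,\lambda}$.
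\end{prop}

\begin{proof}
Consider the $P_L$-variety
\[
E=\{(x,\xi)\in C_Y^\circ\times (V_S^{\reg}+\fu_L)\mid \xi\perp\fl_x\}.
\]
By \eqref{eq::invert} the action of $U_L$ gives an isomorphism
\begin{equation}\label{eq::product}
U_L\times Z_Y\simeq E .
\end{equation}
We claim that the natural map $E\to C_Y^\circ\times V_S^{\reg}$ is a Zariski locally trivial bundle of affine spaces.

The spaces $\fl_x$ and $\fl_x\cap\fp$ are the $S$-invariants in $\fg_x$ and $\fp_x$, so they form vector bundles on $C_Y^\circ$. The orthogonal of $\fp_L$ in $\fl$ is $\fu_L$. Hence the fiber $E_{x,\lambda}$ is the set of linear forms on $\fl$ that vanish on $\fl_x$ and agree with $\lambda$ on $\fp_L$. The image of $\fl_x\cap\fp$ in $\fa_M$ is contained in $\fs_x=\fs$, which is orthogonal to $\lambda$. The two conditions are therefore compatible. They define an affine space of dimension
\begin{equation}\label{eq::fiber}
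\dim\fl-\dim(\fl_x+\fp_L)=\dim Lx-\dim P_Lx ,
\end{equation}
and the claim follows.

Consequently $E$ and its fibers $E_\lambda$ over $V_S^{\reg}$ are irreducible, and $E$ is $k$-dense. By Lemma \ref{lem::closed}(3) we have $\dim C_Y-\dim P_Lx=c(Y/P)$, so that
\[
\dim E=c(Y/P)+\dim V_S+\dim Lx .
\]
The proposition now follows from \eqref{eq::product}. For its last assertion we also use Lemma \ref{lem::closed}(2), and the fact that $E_{x,\lambda}$ has a rational point when $x$ and $\lambda$ are rational.
\end{proof}

In particular, $Y$ is recovered from $Z_Y$ as the closure of $P\pr(Z_Y)$.

\section{The simple involutions}\label{sec::involutions}

In this section $P=P_0$. Fix a simple root $\alpha$, and let $Q\supset P$ be the corresponding parabolic subgroup of semisimple $k$-rank one.

\subsection{Groups of rank one}

Let $G_\alpha$ be the quotient of $Q$ by its radical. We identify $\Pi=Q(k)/P(k)$ with the set of minimal parabolic $k$-subgroups of $G_\alpha$, and denote the base point by $o$. For $d\in\Pi$ let $P_d$ be the stabilizer of $d$ in $G_\alpha$, and let $N_d$ be its unipotent radical.

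We recall some facts from \cite{BT1,BT2}. The group $N_d(k)$ acts simply transitively on $\Pi\setminus\{d\}$. A non-trivial split torus of $G_\alpha$ fixes exactly two points of $\Pi$. A non-trivial unipotent element of $G_\alpha(k)$ fixes exactly one point $d$, and it lies in $N_d$. A non-reductive $k$-subgroup of $G_\alpha$ is contained in some $P_d$, with its unipotent radical in $N_d$.

For $y\in X(k)$ let $H(y)$ be the image of $Q_y$ in $G_\alpha$. To $d=qP\in\Pi$ we attach the $P$-orbit $y_d=Pq^{-1}y$. It depends only on the $H(y)$-orbit of $d$.

\subsection{The definition of $\sigma_\alpha$}

The involutions of \cite{Kn} and \cite{KZ} are defined case by case, according to the type of $H(y)$. We group the cases into three rules. Let $Y\in\fB(X)$, let $y\in Y(k)$ be general, and put $H=H(y)$. The stabilizer $H_o$ is the image of $P_y$. Hence it contains a non-trivial split torus if and only if $\alpha$ is non-trivial on $S_Y$.

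\smallskip
\noindent\textup{(T)}\quad The root $\alpha$ is non-trivial on $S_Y$. A \emph{partner} of $o$ is the second fixed point of a non-trivial split torus of $H_o$.

\smallskip
\noindent\textup{(U)}\quad The root $\alpha$ is trivial on $S_Y$, and $H\supseteq N_d$ for some $d\in\Pi$. Then $H$ fixes $d$, and $\Pi$ meets exactly two $H$-orbits, namely $\{d\}$ and an open one. A \emph{partner} of $o$ is a point of $\Pi$ in the orbit that does not contain $o$.

\smallskip
\noindent\textup{(F)}\quad Neither (T) nor (U) holds. Then $o$ is its own partner.

\smallskip
Let us justify the assertion made in (U). If $H$ were reductive, it would also contain a conjugate $N_{d'}\neq N_d$. It would then contain the isotropic simple factor of $G_\alpha$, and $H_o$ would contain a non-trivial split torus. So $H$ is not reductive. It therefore fixes a point of $\Pi$, which must be $d$, and its unipotent radical is $N_d$.

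Thus, when $\alpha$ is trivial on $S_Y$, case (U) means that the unipotent radical of $H$ has dimension $\dim N_o$. The Lie algebra of this radical is the kernel of the Killing form of $G_\alpha$ restricted to the Lie algebra of $H$, so its dimension is generically constant. Hence the case depends only on $Y$. In each case the partners of $o$ lie in a single $H$-orbit.

\begin{defn}
The variety $\sigma_\alpha Y$ is the closure of the union of the orbits $y_d$, where $y$ runs over the general $k$-points of $Y$ and $d$ is a partner of $o$.
\end{defn}

\begin{rem}
When $H$ has a dense orbit on $Q/P$, the rules take the following familiar form.

If $H$ is reductive, the open orbit is fixed. If $H$ is moreover isotropic, the orbits through the two fixed points of a split torus are exchanged when they are distinct, and fixed when they coincide.

If $H$ is not reductive, it fixes a point $d$. When $H\supseteq N_d$, the two orbits are exchanged. Otherwise $H$ contains a split torus, the orbits through the two fixed points of this torus are exchanged, and the open orbit is fixed.
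\end{rem}

\begin{lem}\label{lem::F}
In case \textup{(F)} the variety $Y$ is $Q$-stable.
\end{lem}

\begin{proof}
Assume that $\alpha$ is trivial on $S_Y$ and that $Y\neq\overline{QY}$. We show that we are in case (U).

By Rosenlicht's theorem, some $Q$-stable dense open subset of $\overline{QY}$ has a smooth geometric quotient $X_1$ by the radical of $Q$. This open set meets $Y$. Let $Y_1\subsetneq X_1$ be the image of $Y$. Passing to the quotient does not change complexities, and $c(\overline{QY}/P)\leqslant c(X)=c(Y/P)$. By Proposition \ref{prop::KZ}(1), a general $G_\alpha$-orbit in $X_1$ therefore contains an open $P_o$-orbit. A general point of $Y_1$ lies outside this open orbit, since $Y_1\neq X_1$.

The stabilizer in $G_\alpha$ of the image of $y$ is $H=H(y)$. So, for general $y\in Y(k)$, the group $H$ has a dense orbit on $Q/P$. Moreover $H_o$ is isotropic, by Proposition \ref{prop::KZ}(2) applied to $G_\alpha/H$. As $H_o$ contains no non-trivial split torus, it contains a subgroup $N_1\simeq\mathbb{G}_a$, whose only fixed point in $\Pi$ is $o$.

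If $H$ were reductive, the Jacobson--Morozov theorem would give a non-trivial split torus of $H$ that normalizes $N_1$, and hence fixes $o$. So $H$ is not reductive. It therefore fixes a point of $\Pi$, which must be $o$.

Write the identity component of $H=H_o$ as $R\ltimes N'$, with $N'\subseteq N_o$ and $R$ anisotropic. The group $R$ lies in a Levi $k$-subgroup of $P_o$, so it fixes a point $d\neq o$ of $\Pi$. On the open cell $N_od\simeq N_o$, the group $R$ acts by conjugation and $N'$ acts by translation. Hence $R$ has a dense orbit on the vector space $N_o/N'[N_o,N_o]$. By Lemma \ref{lem::affine} this space is zero, and so $N'=N_o$.
\end{proof}

\section{Main results}\label{sec::main}

\subsection{The action of the Weyl groupoid}

Let $P=M\ltimes U$ and $P'=M'\ltimes U'$. Let $w\in W(M,M')$ be represented by $n\in G(k)$, which acts diagonally on $X\times\fg$. For $Y\in\fB_P(X)$ we put
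\[
wY=\overline{P'\,n\,\pr(Z_Y)} .
\]
Since $Z_Y$ is $M$-stable, this does not depend on the choice of $n$.

\begin{thm}\label{thm::groupoid}
For $Y\in\fB_P(X)$ we have $wY\in\fB_{P'}(X)$, and
\[
S_{wY}=nS_Yn^{-1},\qquad \overline{Z_{wY}}=n\overline{Z_Y}.
\]
The maps $Y\mapsto wY$ define an action of the Weyl groupoid on the sets $\fB_P(X)$. In particular, $W$ acts on $\fB(X)$.
\end{thm}

\begin{proof}
Put $Y'=wY$, $Z'=nZ_Y$ and $S'=nS_Yn^{-1}$, and let $L'$ be the centralizer of $S'$. By Proposition \ref{prop::Z}, the varieties $Z'$ and $Y'$ are irreducible and $k$-dense. Every $(x,\lambda)\in Z'$ satisfies
\begin{equation}\label{eq::conditions}
x\in X^{S'},\qquad \lambda\in V_{S'}^{\reg},\qquad \lambda\perp\fg_x ,
\end{equation}
because none of these conditions involves a parabolic subgroup. Since $P'\pr(Z')$ is dense in $Y'$, every $P'$-stable dense open subset of $Y'$ contains $x$ for general $(x,\lambda)\in Z'$.

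We first determine $S_{Y'}$. For general $(x,\lambda)\in Z'$ the image of $\fp'_x$ in $\fa_{M'}$ is $\fs_{Y'}$. By \eqref{eq::conditions} this image contains $\fs'$ and is orthogonal to $\lambda$. The parameters $\lambda$ obtained in this way are dense in $V_{S'}$. Hence $\fs_{Y'}=\fs'$, that is, $S_{Y'}=S'$.

As $\pr(Z')\subseteq X^{S'}$, it follows that $Y'$ is admissible. By \eqref{eq::conditions} again, a dense open subset of $Z'$ is contained in $Z_{Y'}$.

We now compare dimensions by means of \eqref{eq::dim}. Conjugation by $n$ preserves $\dim V_{S_Y}$ and the dimension of the $L$-orbits. It also preserves $\dim U_L=\frac12(\dim L-\dim M)$. Therefore
\[
0\leqslant \dim Z_{Y'}-\dim Z'=c(Y'/P')-c(Y/P)=c(Y'/P')-c(X).
\]
By \eqref{eq::bound} the right hand side is at most zero. So $Y'\in\fB_{P'}(X)$, and the irreducible varieties $Z'$ and $Z_{Y'}$ have the same closure.

A member of $\fB_P(X)$ is determined by the closure of its variety $Z_Y$. The formula $\overline{Z_{wY}}=n\overline{Z_Y}$ therefore shows that the identity acts trivially and that $w'(wY)=(w'w)Y$.
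\end{proof}

\begin{rem}
Let $X$ be the symmetric space of an involution $\theta$, and use the notation of \cite{MOY}. Suppose that $x\in X(k)$ satisfies $\theta_x(M)=M$, and let $Y=\overline{P\cdot x}$. Then $\fs_Y$ and $V_{S_Y}$ are the eigenspaces of $\theta_x$ in $\fa_M$ for the eigenvalues $1$ and $-1$, and $Y$ is admissible. The groups $P_L$ and $\theta_x(P_L)$ are opposite in $L$, so the dimension \eqref{eq::fiber} is zero and $Z_{Y,\lambda}=M\cdot x$. Hence $wY$ is the closure of $P'\cdot(n\cdot x)$. For elementary symmetries $w$, this gives the edges of the graph of involutions.
\end{rem}

\subsection{The braid relations}

For the rest of the paper $P=P_0$ and $M=M_0$.

\begin{thm}\label{thm::braid}
For every simple root $\alpha$ and every $Y\in\fB(X)$ we have $s_\alpha Y=\sigma_\alpha Y$. Consequently the involutions $\sigma_\alpha$ satisfy the braid relations, and they generate an action of $W$ on $\fB(X)$.
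\end{thm}

\begin{proof}
We keep the notation of Section \ref{sec::involutions}. Let $n\in Q(k)$ represent $s_\alpha$, and let $o'=n^{-1}P\in\Pi$. Then $o$ and $o'$ are the fixed points of $A_0$ in $\Pi$, and $x_{o'}=Pnx$ for $x\in X(k)$.

Suppose first that we are in case (T) or (U). Let $(x,\lambda)\in Z_Y(k)$, with $x$ general in $Y$. We claim that $o'$ is a partner of $o$ for $H(x)$.

In case (T) the torus $S_Y$ fixes $x$. Its image in $G_\alpha$ is a non-trivial split torus of $H(x)$ that fixes $o$ and $o'$, so the claim holds.

In case (U) we have $N_d\subseteq H(x)$ for some $d$, and it suffices to show that $d\in\{o,o'\}$. Identify $\fg_\alpha$, the Lie algebra of $G_\alpha$, with the derived algebra of the standard Levi subalgebra of $\fq$. Write $\lambda=\lambda_0+\lambda_1$, where $\lambda_0$ is central in this Levi subalgebra and $\lambda_1\in\fg_\alpha$. Since $\alpha$ is trivial on $S_Y$, it is a root of $L$, and so $\alpha(\lambda)\neq0$. Hence $\lambda_1$ spans the Lie algebra of the image of $A_0$ in $G_\alpha$.

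By the Jordan decomposition, any $e\in\fn_d$ lifts to a nilpotent element of $\fq_x$. Such a lift has the form $e+e'$, with $e'$ in the Lie algebra of the unipotent radical of $Q$. Now $\lambda$ is orthogonal to $\fq_x$ and to $e'$, and $\lambda_0$ is orthogonal to $e$. Hence $\lambda_1\perp\fn_d$, which means that $\lambda_1\in\fp_d$. So $A_0$ fixes $d$, and the claim is proved.

By Proposition \ref{prop::Z}, every general $y\in Y(k)$ is conjugate under $P(k)$ to a point $x$ as above. Therefore $\sigma_\alpha Y$ is the closure of the union of the orbits $Pnx$, where $(x,\lambda)$ runs over the rational points of a dense open subset of $Z_Y$. Since $Z_Y$ is irreducible and $k$-dense, this closure is $s_\alpha Y$.

Suppose now that we are in case (F). By Theorem \ref{thm::groupoid}, the root $\alpha$ is also trivial on $S_{s_\alpha Y}$. The groups $H(nx)$ and $H(x)$ are conjugate in $G_\alpha$, so $s_\alpha Y$ is in case (F) as well. By Lemma \ref{lem::F}, both $Y$ and $s_\alpha Y$ are $Q$-stable. As $n\in Q$, both are equal to the closure of $Q\pr(Z_Y)$. Hence $s_\alpha Y=Y=\sigma_\alpha Y$.

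The last assertion follows from Theorem \ref{thm::groupoid}.
\end{proof}

\subsection{Orbits of the Weyl group}

For $Y\in\fB(X)$ let $L$ be the centralizer of $S_Y$, let $W_L\subseteq W$ be its Weyl group, and put $D_Y=\overline{LC_Y}$. The group $W$ acts on the set of pairs $(S,D)$, where $S$ is a subtorus of $A_0$ and $D$ is an $M$-stable subvariety of $X$.

\begin{thm}\label{thm::orbits}
The map $Y\mapsto(S_Y,D_Y)$ is $W$-equivariant. Its fiber through $Y$ is the orbit $W_LY$, and this orbit contains a unique $Y_0$ with $C_{Y_0}=D_Y$. In particular, two members of $\fB(X)$ are conjugate under $W$ if and only if their pairs are.
\end{thm}

\begin{proof}
By Proposition \ref{prop::Z}, the variety $D_Y$ is the closure of $L\pr(Z_Y)$. Equivariance therefore follows from Theorem \ref{thm::groupoid}. The group $W_L$ fixes $(S_Y,D_Y)$, and a variety $Y_0$ as in the statement must be $\overline{PD_Y}$. It remains to find $w\in W_L$ such that $C_{wY}=D_Y$.

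Put $S=S_Y$ and consider the $L$-variety $X^S$, with the minimal parabolic subgroup $P_L$ of $L$. By Lemma \ref{lem::closed}(3) we have $c(X^S)=c(X)$ and $C_Y\in\fB(X^S)$. The torus attached to $C_Y$ is $S$, and the varieties $Z_{C_Y}$ and $Z_Y$ have the same closure. Hence $C_{wY}=wC_Y$ for all $w\in W_L$.

We argue by reverse induction on $\dim C_Y$. If $C_Y\neq D_Y$, then there is a simple root $\alpha$ of $L$ such that $C_Y$ is not stable under the corresponding parabolic subgroup $Q$ of $L$. This root is trivial on $S$, so by Lemma \ref{lem::F} we are in case (U). Since $C_Y$ is not $Q$-stable, the point $o$ is not in the open orbit, and so its partners are. Theorem \ref{thm::braid}, applied to $L$, gives $s_\alpha C_Y=\overline{QC_Y}$. This variety has larger dimension than $C_Y$, which completes the induction.
\end{proof}

\subsection{Orbits of rational points}

Assume that $c(X)=0$, as is the case when $X$ is $k$-spherical. For $Y\in\fB(X)$ the set $Y^\circ$ is then the dense $P$-orbit of $Y$, and $C_Y^\circ$ is a single $P_L$-orbit. The set $X(k)$ is the disjoint union of the sets $Y^\circ(k)$.

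\begin{thm}\label{thm::rational}
There are dense open subsets $\Omega_Y\subseteq V_{S_Y}^{\reg}$, defined over $k$ and satisfying $w\Omega_Y=\Omega_{wY}$, with the following properties. Let $Y\in\fB(X)$ and $\lambda\in\Omega_Y(k)$.\\
\textup{(1)}\quad The inclusion induces a bijection $Z_{Y,\lambda}(k)/M(k)\to Y^\circ(k)/P(k)$.\\
\textup{(2)}\quad If $n$ represents $w\in W$, then $nZ_{Y,\lambda}=Z_{wY,w\lambda}$.\\
Consequently, the action of $W$ on $\fB(X)$ lifts to the set of pairs $(\mathcal{O},\lambda)$, where $\mathcal{O}$ is a $P(k)$-orbit in some $Y^\circ(k)$ and $\lambda\in\Omega_Y(k)$. The lifted action preserves the $G(k)$-orbit that contains $\mathcal{O}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm::groupoid}, the intersection $nZ_Y\cap Z_{wY}$ is dense and open in both varieties. Hence, for general $\lambda$, the irreducible varieties $nZ_{Y,\lambda}$ and $Z_{wY,w\lambda}$ share a dense open subset. Since $W$ is finite, we can choose the sets $\Omega_Y$ equivariantly, so that this holds for all $w$ and all $\lambda\in\Omega_Y$.

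We use the variety $E$ from the proof of Proposition \ref{prop::Z}. By \eqref{eq::product} we have $E_\lambda\simeq P_L\times^MZ_{Y,\lambda}$. Let $Y_0\in W_LY$ be as in Theorem \ref{thm::orbits}. Since $C_{Y_0}$ is $L$-stable, the dimension \eqref{eq::fiber} is zero for $Y_0$. Hence $M$ acts transitively on each fiber of $Z_{Y_0}$. By the choice of $\Omega_Y$, it follows that $M$ has a dense orbit in $Z_{Y,\lambda}$, and so $P_L$ has a dense orbit in $E_\lambda$.

Let $x\in C_Y^\circ(k)$. The identity component of the stabilizer of $x$ in $P_L$ has a dense orbit in the affine space $E_{x,\lambda}$. Its maximal split torus is $S_Y$, which is central in $L$ and so acts trivially on $E_{x,\lambda}$. By Lemma \ref{lem::affine}, its unipotent radical acts transitively on $E_{x,\lambda}$, and hence the rational points of this radical act transitively on $E_{x,\lambda}(k)$. Together with Lemma \ref{lem::closed}, this gives bijections
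\[
Z_{Y,\lambda}(k)/M(k)\simeq E_\lambda(k)/P_L(k)\simeq C_Y^\circ(k)/P_L(k)\simeq Y^\circ(k)/P(k),
\]
which prove (1).

The same argument shows that $Z_{Y,\lambda}$ is a single $M$-orbit. Thus $nZ_{Y,\lambda}$ and $Z_{wY,w\lambda}$ are two $M$-orbits that meet, and (2) follows.

Finally, given a pair $(\mathcal{O},\lambda)$, choose $x\in\mathcal{O}\cap Z_{Y,\lambda}$ and put
\[
w(\mathcal{O},\lambda)=(P(k)nx,\,w\lambda).
\]
By (1) and (2) this is well defined, and it is an action of $W$. The points $x$ and $nx$ lie in the same $G(k)$-orbit.
\end{proof}

In particular, over a local field, each $G(k)$-orbit in $X(k)$ contains the same number of $P(k)$-orbits from $Y^\circ(k)$ as from $(wY)^\circ(k)$.

\end{document}
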